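# Connectivity Graphs of Uncertainty Regions: A Tight Approximation Threshold and a Single-Exponential Algorithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the *Best-Case Connectivity with Uncertainty* problem (BCU), one picks a point from each of a family of planar regions so that the longest edge of a spanning tree is as short as possible.

We prove that for point pairs it is NP-hard to approximate BCU within any factor below 3. This matches the known 3-approximation. The previous lower bounds were $\sqrt5/2$ in the plane and 2 in general metric spaces. For disjoint vertical segments we rule out every constant factor, unless P = NP.

We then solve BCU exactly for $n$ fixed points and $k$ segments in $2^{O(k)}n\log n$ time, whereas the best earlier algorithm enumerates $k^{O(k)}$ tree topologies. A running time of $2^{o(k)}n^{O(1)}$ would give a subexponential algorithm for 3-SAT.

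## 1 Introduction

A set of wireless devices with a common range is connected exactly when that range is at least the longest edge of a minimum spanning tree. If each device may be placed anywhere in a prescribed region, then the locations have to be optimized along with the tree. Chambers et al. [6] introduced this problem.

Let $U$ be a family of compact regions in the plane. A *placement* chooses one point from each region. It is *$\lambda$-connected* if the graph that joins every two chosen points at distance at most $\lambda$ is connected.

**The BCU Problem.** Given $U$, find the least value $\lambda^*$ for which some placement is $\lambda^*$-connected.

In [6] the objective is the radius $\alpha=\lambda/2$. This makes no difference to approximation ratios.

### 1.1 Related Work

Chambers et al. [6] proved that BCU is NP-hard for point pairs, vertical unit segments and unit squares. For point pairs they excluded ratios below $\sqrt5/2$. For segments they gave no inapproximability bound, and they raised the question of approximation algorithms.

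Biniaz, Maheshwari and Smid [4] gave a polynomial-time 3-approximation for regions of at most two points in any metric space. They also proved that ratios below 2 are NP-hard to achieve in general metric spaces.

For $n$ fixed points and $k$ segments in general position, the algorithm of [6] reaches a fixed precision in time $O(((n+k)^2k!\,k^2)^k k)$. Cabello and Gajser [5] obtained an exact algorithm with running time $f(k)\,n\log n$, which handles each of $k^{O(k)}$ tree topologies separately. They also observed that $\Omega(n\log n)$ time is needed in the algebraic decision tree model. When the $k$ regions are the whole plane, BCU is the bottleneck Steiner tree problem, which Bandyapadhyay et al. [2] solve in $k^{O(k)}n^{O(1)}$ time.

### 1.2 Our Main Results

1. For point pairs in the plane, every ratio below 3 is NP-hard to achieve. Together with [4], this determines the approximation threshold, both in the plane and in general metric spaces. See Section 2.1.
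2. For pairwise disjoint vertical segments, every constant ratio is NP-hard to achieve. See Section 2.2.
3. For $n$ fixed points and $k$ arbitrary segments, BCU can be solved exactly in $2^{O(k)}n\log n$ time. See Section 3.
4. 3-SAT with $N$ clauses reduces to the case of $k\le 18N$ segments, so any subexponential dependence on $k$ would carry over to 3-SAT. See Section 2.2.

## 2 Hardness Results for BCU

Call a formula in conjunctive normal form *restricted* if every variable has exactly two positive occurrences and one negative occurrence. A 3-SAT formula with $N$ clauses can be turned into an equisatisfiable restricted formula with at most $3N$ variables, as in Tovey [15]. Replace the occurrences of each variable by new variables $v_1,\dots,v_d$, add the clauses $\bar v_i\vee v_{i+1}$ cyclically, and negate variables where necessary.

All our reductions use one arrangement of fixed points, called a *frame*. It depends on integers $S\ge w\ge2$ and $L$, and on a list of rows $1,\dots,r$ that is divided into groups of consecutive rows. Row $i$ has a *gap* $(a_i,b_i)$, with integers $0\le a_i<b_i\le L$. The frame consists of the following integer points $(x,y)$.

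- *Row $i$:* $y=2iS$ and $-w\le x\le L+w$, except for $a_i<x<b_i$. The gap splits the row into a left part and a right part.
- *Rail $i$:* $y=(2i-1)S$ and $-w\le x\le L$.
- *The spine:* $x=-w$ and $S\le y\le 2rS$.
- *One post per group:* $x=L+w$, from the lowest to the highest row of the group.

A post and the right parts of its rows form an *island*. The remaining points form the *base*. The base and each island are 1-connected.

**Lemma 1.** *If a point of an island is at distance less than $w$ from a frame point outside that island, then the two points lie in the right and left parts of one row.*

*Proof.* Every island is at distance at least $w$ from the spine and from the other islands. Rails and left parts have $x\le L$, so they are at distance at least $w$ from every post. A right part is at distance at least $S\ge w$ from every rail and every other row. ∎

### 2.1 BCU when the regions are point pairs

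**Theorem 1.** *For pairwise disjoint pairs of integer points in the plane, it is NP-hard to distinguish $\lambda^*=1$ from $\lambda^*\ge3$. Hence, unless P = NP, the best ratio achievable in polynomial time for point pairs is exactly 3.*

The second sentence follows from the first and the algorithm of [4]. We prove the first by a reduction from satisfiability of restricted formulas.

#### The clause gadget

Build a frame with $w=S=3$ and $L=11$. It has one group for each clause and one row for each literal of that clause. A positive literal gets the gap $(0,6)$ and a negative literal gets the gap $(0,11)$. The integer points of a row that lie inside its gap are its *holes*.

To turn the frame points into pairs, give the $j$-th one the partner $(3j,0)$. Each partner is at distance at least 3 from all other input points. So a placement that is $\lambda$-connected for some $\lambda<3$ contains the whole frame.

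#### The variable gadget

Each variable has two positive rows with five holes each, and one negative row with ten holes. Split the holes of the negative row into two blocks of five consecutive holes, and assign one block to each positive row. Label the holes from left to right as follows:

$$\text{positive row: } 1,2,3,4,5, \qquad\qquad \text{its block: } 2,4,1,3,5.$$

The two holes with the same label form a pair.

Given a placement, call a row *open* if no two neighboring holes in it are both empty. The next lemma is related to an example in [4], a path that shows that the analysis given there is tight.

**Lemma 2.** *The negative row of a variable and one of its positive rows are never both open.*

*Proof.* Suppose that both are open. Each of the five pairs leaves one hole empty, so either the positive row or its block has at least three empty holes. These must be exactly its first, third and fifth holes.

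If this happens in the positive row, the empty labels there are $1,3,5$. Then $2$ and $4$ are empty in the block, where they are neighbors. If it happens in the block, the empty labels there are $2,1,5$. Then $3$ and $4$ are empty in the positive row. Both cases are contradictions. ∎

#### Correctness of the reduction

Suppose that the formula has a satisfying assignment, and choose all frame points. For a true variable, fill both positive rows. For a false variable, fill the negative row. Every gap is now full or empty, and every island has a row with a full gap. Thus $\lambda^*=1$.

Conversely, let a placement be $\lambda$-connected with $\lambda<3$. Suppose that some clause has no open row. Each of its rows then has empty holes at some positions $h$ and $h+1$. Consider the frame in which these rows have the gaps $(h-1,h+2)$ and all other rows have the gap $(0,1)$, which contains no holes. The placement is a subset of this frame, with points both inside and outside the island of the clause. By Lemma 1, an edge leaving that island crosses a gap of width 3, which is impossible.

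So every clause has an open row. Set a variable to false exactly when its negative row is open. By Lemma 2, the literal of every open row is then true, and the formula is satisfied. This proves Theorem 1. ∎

### 2.2 BCU when the regions are line segments

**Theorem 2.** *For every constant $\rho$, it is NP-hard to approximate BCU within the factor $\rho$, even for pairwise disjoint vertical segments.*

**Theorem 3.** *Satisfiability of a 3-SAT formula with $N$ clauses reduces in polynomial time to the decision version of BCU with fixed points and $k\le18N$ vertical unit segments, all pairwise disjoint.*

Under the Exponential Time Hypothesis (ETH), Theorem 3 and the sparsification lemma [11] exclude a running time of $2^{o(k)}n^{O(1)}$. Recently announced SAT algorithms have put ETH in question; see [3]. The reduction itself is unconditional. Under the weaker hypothesis used in [3], that 3-SAT has no $2^{N^\gamma}$-time algorithm for any $\gamma<1$, it excludes $2^{k^\gamma}n^{O(1)}$ for all $\gamma<1$.

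Both proofs pass through a *selection problem*. We are given *cells* $1,\dots,K$ and a collection of *jobs*, each with a list of nonempty sets of cells. A *selection* takes one set from each list. Its *load* is the largest number of selected sets that contain a common cell.

**Lemma 3.** *Given a selection problem and an integer $T\ge2$, one can construct, in time polynomial in the input size and in $T$, pairwise disjoint fixed points and vertical segments with the following properties.*

*(a) If some selection has load 1, then $\lambda^*\le1$.*

*(b) If some placement is $\lambda$-connected with $0<\lambda<T$, then some selection has load at most $T/(\lceil T/\lambda\rceil-1)$.*

*(c) If every set consists of consecutive cells, then there are exactly $TK$ segments, all of the same length.*

*Proof.* Cell $j$ corresponds to the strip $T(j-1)<x<Tj$. Build a frame with $w=T$ and $L=TK$, with one group per job and one row per set. The row of a set $A$ has the gap $(T(\min A-1),\,T\max A)$. Add two kinds of vertical segments.

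- *Public segments* stand at $x=h-\frac12$ for $h=1,\dots,TK$, and span $S\le y\le2rS$.
- *Private segments* of row $i$ span $(2i-1)S\le y\le2iS$. If $A$ is the set of this row, they stand at all odd multiples of $\frac14$ in the strips of the cells $j\notin A$ with $\min A<j<\max A$.

The number $k$ of segments does not depend on $S$, so we may set $S=(k+1)T$. Disjointness and (c) are immediate.

For (a), take each selected set $A$. Place on its row the points of its private segments and of the public segments in the cells of $A$. No public segment is needed twice, and the gap is bridged by steps of length at most 1. Place all remaining points on rails. This placement is 1-connected.

For (b), call the points chosen on segments *relays*. Call a connected component of the graph induced on the relays a *cluster*. No relay is adjacent to the spine or to a post. The frame points adjacent to one cluster are within distance $(k+1)\lambda<S$ of each other, so they lie on a single row or a single rail.

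Every gap has width at least $T>\lambda$. By Lemma 1, no edge joins an island to a frame point outside it. Hence each island has a row whose right part is joined to its left part by a path through one cluster. Select the set of that row. Different jobs use different clusters.

Suppose that a selected set contains cell $j$. Its path crosses strip $j$, so it has at least $\lceil T/\lambda\rceil-1$ relays in that strip. These relays are public, for two reasons. The row has no private segment in strip $j$. The private segments of other rows are at distance at least $S>k\lambda$ from it. Since the strip has only $T$ public segments, (b) follows. ∎

*Proof of Theorem 2.* Fix an integer $T\ge2$. The PCP theorem [1] and parallel repetition [13] give a finite alphabet $\Sigma$ for which the following Label Cover problem is NP-hard. The input is a bipartite graph $(V_1,V_2,E)$ with a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge $uv$, where $u\in V_1$ and $v\in V_2$. A labeling $f$ *satisfies* $uv$ if $\pi_{uv}(f(u))=f(v)$. One must distinguish whether some labeling satisfies all edges, or every labeling satisfies less than a fraction $1/T$ of them.

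We turn disagreement into load, in the manner of Feige [10] and Chuzhoy and Naor [7]. Create a cell for every set $\{(e_0,\sigma_0),\dots,(e_T,\sigma_T)\}$ in which the $e_i$ are distinct edges at one vertex of $V_2$ and the $\sigma_i$ are distinct labels. The jobs are the vertices $u\in V_1$. For each label $\sigma$, the list of $u$ has a set consisting of one cell of its own and of all cells that contain a pair $(uv,\pi_{uv}(\sigma))$. This takes polynomial time.

Suppose that $f$ satisfies all edges. The corresponding selection has load 1, because a cell at $v$ has at most one pair with label $f(v)$. By Lemma 3(a), $\lambda^*\le1$.

In the other case, consider any selection, that is, any labeling $f$ of $V_1$. Some $v\in V_2$ receives at least $T+1$ distinct values $\pi_{uv}(f(u))$. Otherwise, giving each $v$ its most frequent value would satisfy a fraction $1/T$ of the edges. So every selection has load at least $T+1$, and Lemma 3(b) gives $\lambda^*\ge T$.

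Finally, replace each fixed point by a vertical segment of length $\frac12$ centered at it. The regions remain disjoint, and $\lambda^*$ decreases by at most $\frac12$. Any $T>\rho+1$ proves the theorem. ∎

*Proof of Theorem 3.* Make the formula restricted. We use the usual encoding of such formulas as interval scheduling problems; compare [14]. The jobs are the clauses. The two positive occurrences of variable $i$ get the sets $\{2i-1\}$ and $\{2i\}$, and the negative occurrence gets $\{2i-1,2i\}$.

A selection of load 1 is a choice of one literal per clause with no two complementary. Such a selection exists exactly when the formula is satisfiable.

Apply Lemma 3 with $T=3$, so that $k=3K\le18N$. For $\lambda=1$, the bound in (b) is $3/2$. Thus $\lambda^*\le1$ exactly when the formula is satisfiable. Rescaling gives segments of unit length. ∎

## 3 An Exact Algorithm for $n$ Fixed Points and $k$ Segments

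Let there be $k\ge1$ segments of positive length, and let $\ell_s$ be the line through segment $s$. We make no general position assumption. In running times, read $n$ as 2 if there are fewer than two fixed points.

We work in the real RAM with square roots. For the optimization version, we also allow the real roots of a univariate polynomial of degree $2^{O(k)}$ to be found in $2^{O(k)}$ time. Cabello and Gajser [5] count such operations at unit cost.

### Key Ideas

We first decide whether $\lambda^*\le\lambda$ for a given $\lambda>0$. As in [5], we reduce to $O(k)$ components of fixed points and describe feasible positions by unions of intervals. In place of an enumeration of trees, we use a dynamic program over subsets in the style of Dreyfus and Wagner [9].

The difficulty is that one table entry combines superexponentially many trees, each of which might contribute intervals of its own. We show that only $2^{O(k)}n$ interval endpoints occur in the whole table.

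To do so, we trace each endpoint back along a path of edges of length exactly $\lambda$, a variant of the critical paths of [6]. Up to its first visit to a certain small set of points, this path is almost straight. On that stretch the *set* of segments that it meets determines their *order*, which replaces a factor $k!$ by $3^k$.

### Feasible Positions

Scale so that $\lambda=1$, and let $D$ be the closed unit disk. "Connected" now means 1-connected.

A new point is adjacent to at most five components of a point set, because among any six points of a unit disk two are at distance at most 1. So if the fixed points have more than $4k+1$ components, the answer is no. Otherwise, call these components and the segments *objects*. There are $m\le5k+1$ of them.

A *placement of a set $X$ of objects* consists of all points of the components in $X$ and one point on each segment in $X$. For nonempty $X$, define three sets:

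- $Q(X)$ is the union of all connected placements of $X$.
- For a segment $s\in X$, $R(s,X)$ is the set of positions that $s$ takes in connected placements of $X$.
- For a segment $s\notin X$, $W(s,X)=\ell_s\cap(Q(X)\oplus D)$, where $\oplus$ is the Minkowski sum.

A set $X$ without segments has a connected placement exactly when it is a single component. Any other $X$ has one exactly when its sets $R(s,X)$ are nonempty. If $X$ has a connected placement, then $Q(X)$ is the union of its components and its sets $R(s,X)$. Otherwise $Q(X)$ is empty.

**Lemma 4.** *We have $R(s,\{s\})=s$, and for $|X|\ge2$,*
$$R(s,X)=\bigcup_{\emptyset\ne Y\subseteq X\setminus\{s\}}\bigl(R(s,X\setminus Y)\cap W(s,Y)\bigr).$$

*Proof.* For a point $p$ on the right-hand side, take a connected placement of $X\setminus Y$ with $s$ at $p$, and a connected placement of $Y$ with a point within distance 1 of $p$. Their union is connected.

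Conversely, delete the point of $s$ from a connected placement of $X$, and let $Y$ be the set of objects in one of the resulting components. That component is adjacent to the deleted point, and the placement of $X\setminus Y$ is connected. ∎

By induction, all sets $R$ and $W$ are finite unions of closed intervals, some of which may be single points. A *breakpoint of $(s,Y)$* is an endpoint of a maximal interval of $W(s,Y)$. By Lemma 4, every endpoint of $R(s,X)$ is a breakpoint or an endpoint of $s$.

### Critical Paths

An *anchor of $s$* is a point of $\ell_s$ at distance exactly 1 from a fixed point, from an endpoint of a segment, or from a line $\ell_{s'}$ that is not parallel to $\ell_s$. In total there are at most $A:=2k(n+3k)$ anchors.

**Lemma 5.** *Let $p$ be a breakpoint of $(s,Y)$. Then $p$ has distance exactly 1 from $Q(Y)$. If $p$ is not an anchor of $s$, then there are a segment $s'\in Y$, a nonempty set $Y'\subseteq Y\setminus\{s'\}$ and a breakpoint $q$ of $(s',Y')$ such that $|pq|=1$ and $q\in R(s',Y\setminus Y')$.*

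*Proof.* If the distance were less than 1, then $p$ would be interior to $W(s,Y)$. So there is a nearest point $q\in Q(Y)$, with $|pq|=1$. Assume that $p$ is not an anchor. Then $q$ lies in $R(s',Y)$ for some segment $s'\in Y$, and $q$ is not an endpoint of $s'$.

Suppose that $q$ is interior to $R(s',Y)$. Then $pq$ is perpendicular to $s'$, so $p$ has distance 1 from $\ell_{s'}$. Since $p$ is not an anchor, the two lines are parallel. Sliding $pq$ along them shows that $p$ is interior to $W(s,Y)$, a contradiction.

Thus $q$ is an endpoint of $R(s',Y)$, and in particular $Y\ne\{s'\}$. Take a connected placement of $Y$ with $s'$ at $q$, and delete $q$. Let $Y_1,\dots,Y_d$ be the sets of objects in the resulting components. Then
$$q\in s'\cap W(s',Y_1)\cap\dots\cap W(s',Y_d)\subseteq R(s',Y).$$
Hence $q$ is not interior to some $W(s',Y_h)$, and we take $Y'=Y_h$. Removing that component from the placement shows that $q\in R(s',Y\setminus Y')$. ∎

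Start from a breakpoint $p_0$ of $(s_0,Y_0)$, and apply Lemma 5 until an anchor is reached. This gives breakpoints $p_i$ of $(s_i,Y_i)$ for $i=0,\dots,t$, which we call a *critical path*.

We have $s_{i+1}\in Y_i$, $s_i\notin Y_i$ and $Y_{i+1}\subset Y_i$. So the segments $s_i$ are distinct and $t<k$. In particular, every breakpoint lies within distance $k$ of an anchor.

**Lemma 6.** *On a critical path, $p_{i+1}\in R(s_{i+1},Y_i)$ for $i<t$, and $|p_ip_{i+2}|\ge1$ for $i<t-1$.*

*Proof.* The first claim follows from Lemmas 4 and 5.

For the second, the first claim gives a connected placement of $Y_{i+1}$ that contains $p_{i+2}$. Lemma 5 gives a connected placement of $Y_i\setminus Y_{i+1}$ that contains $p_{i+1}$. The unit edge $p_{i+1}p_{i+2}$ joins the two, so $p_{i+2}\in Q(Y_i)$. But $p_i$ has distance 1 from $Q(Y_i)$. ∎

The next lemma shows that few intervals can pass from one line to another unless the lines are almost parallel.

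**Lemma 7.** *If $\ell_s$ and $\ell_{s'}$ meet at an angle $\theta\in(0,\pi/2]$, then $\ell_s\cap(R(s',Y)\oplus D)$ has at most $\pi/(2\theta)+1$ maximal intervals.*

*Proof.* Take $\ell_s$ as the $x$-axis and the crossing as the origin. After a reflection, the points of $\ell_{s'}$ within distance 1 of $\ell_s$ are $(\cos\phi\cot\theta,\cos\phi)$ for $\phi\in[0,\pi]$. The unit disk around such a point cuts from $\ell_s$ a chord with center $\cos\phi\cot\theta$ and half-length $\sin\phi$.

For two parameters $\phi,\phi'$, put $\mu=(\phi+\phi')/2$ and $\delta=|\phi-\phi'|/2$. The centers of the two chords are $2\sin\mu\sin\delta\cot\theta$ apart, and their half-lengths sum to $2\sin\mu\cos\delta$. So the chords meet whenever $\delta\le\theta$.

Pick one chord in each maximal interval. These chords are disjoint, so their parameters differ pairwise by more than $2\theta$. ∎

**Lemma 8.** *Over all pairs $(s,Y)$, there are $O(3^k2^mk^5(n+k))=2^{O(k)}n$ breakpoints.*

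*Proof.* Put $\varepsilon=1/(2k^2)$. Call an index $i$ of a critical path *special* if one of the following holds:

1. $i=t$.
2. The maximal interval of $W(s_i,Y_i)$ containing $p_i$ has length at least $\varepsilon$.
3. $i<t$, and the angle between $\ell_{s_i}$ and $\ell_{s_{i+1}}$ is at least $\varepsilon$.

A *seed* is a point that occurs at a special index of some critical path.

*There are few seeds.* Seeds of the first kind are anchors, so there are at most $A$ of them.

For the second kind, fix one of the at most $k2^m$ pairs $(s,Y)$. The left endpoints of the maximal intervals of length at least $\varepsilon$ are at least $\varepsilon$ apart, and each lies within distance $k$ of an anchor. So there are at most $A(2k/\varepsilon+1)$ of them. The same holds for right endpoints.

For the third kind, Lemma 6 shows that $p_i$ lies in $\ell_{s_i}\cap(R(s_{i+1},Y_i)\oplus D)$. This set is contained in $W(s_i,Y_i)$, so $p_i$ is one of its endpoints. By Lemma 7, each of the at most $k^22^m$ triples $(s_i,s_{i+1},Y_i)$ contributes at most $\pi/\varepsilon+2$ such points.

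In total there are $O(2^mk^5(n+k))$ seeds.

*Each seed accounts for at most $3^k$ breakpoints.* Take a critical path from a breakpoint $p_0$, and let $j$ be its first special index. We claim that
$$\bigl\lceil\operatorname{dist}(p_j,\ell_{s_i})\bigr\rceil=j-i\qquad\text{for }0\le i<j.\tag{1}$$

For $h<j$, let $e_h=p_h-p_{h+1}$. This is a unit vector. Let $\beta\in[0,\pi/2]$ be its angle with the normal direction of $\ell_{s_h}$. The unit disk around $p_{h+1}$ cuts from $\ell_{s_h}$ a chord of length $2\sin\beta$, which contains $p_h$ and lies in $W(s_h,Y_h)$. Since $h$ is not special, $2\sin\beta<\varepsilon$, and so $\beta<\varepsilon$. Also, $\ell_{s_h}$ and $\ell_{s_{h+1}}$ make an angle less than $\varepsilon$.

Now fix $i<j$, and let $\nu$ be a unit normal of $\ell_{s_i}$. Each of $e_i,\dots,e_{j-1}$ makes an angle less than $k\varepsilon$ with $\nu$ or with $-\nu$. If two consecutive vectors were close to opposite normals, we would have
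$$|p_hp_{h+2}|=|e_h+e_{h+1}|<2k\varepsilon\le1,$$
contrary to Lemma 6. So we may assume that all of them are close to $\nu$. Then
$$j-i\ \ge\ \operatorname{dist}(p_j,\ell_{s_i})=\sum_{h=i}^{j-1}\langle e_h,\nu\rangle\ \ge\ (j-i)-\tfrac12k^3\varepsilon^2\ >\ j-i-1.$$
This proves (1).

By (1), the seed $p_j$ and the unordered set $\{s_0,\dots,s_{j-1}\}$ determine the order of these segments. Each $p_i$ is then one of at most two points of $\ell_{s_i}$ at distance 1 from $p_{i+1}$. For a given seed, this leaves at most $\sum_j\binom kj2^j=3^k$ possibilities for $p_0$. ∎

### Description of the Algorithm

**Preprocessing.** This step follows [5] and does not depend on $\lambda$. Compute a minimum spanning tree of the fixed points, and delete its $4k$ longest edges, or all of them if there are fewer. Call the resulting components *pieces*. For each piece and each segment $s$, compute the Voronoi diagram of the piece restricted to $\ell_s$. This takes $O(kn\log n)$ time.

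**Testing a value of $\lambda$.** From now on $D$ has radius $\lambda$.

1. If an undeleted tree edge is longer than $\lambda$, there are more than $4k+1$ components, so answer no. Otherwise read off the components, which are unions of pieces.
2. For all sets $X$ of objects, in order of increasing size, compute the sets $R(s,X)$ by Lemma 4. Then compute $Q(X)$ and the sets $W(s,X)$.
3. Answer yes exactly when $Q(X)\ne\emptyset$ for the set $X$ of all objects.

We store the sets $R$ and $W$ as sorted lists of intervals. By Lemma 8, each has length $2^{O(k)}n$. Unions and intersections are computed by merging.

The set $W(s,X)$ is a union of $O(k)$ lists, each of which can be produced in sorted order in linear time. For a piece, we walk along its Voronoi diagram on $\ell_s$. For a set $R(s',X)$, we draw the perpendiculars to $s'$ through the midpoints between consecutive intervals. They cut $\ell_s$ into consecutive parts, and in each part the nearest interval is known.

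Hence one test takes $2^{O(k)}n$ time. If the answer is yes, a placement is recovered by tracing Lemma 4 backwards.

**The numbers involved.** Parametrize each line $\ell_s$ affinely by the endpoints of $s$. Let $I$ be a fixed point or an interval on a segment $s'$. An endpoint of $\ell_s\cap(I\oplus D)$ lies on the circle of radius $\lambda$ around an endpoint of $I$, or on a line at distance $\lambda$ from $\ell_{s'}$ that crosses $\ell_s$. In either case its parameter needs one new square root, whose radicand is quadratic in $\lambda$ and in the parameter of at most one earlier endpoint.

By induction on $|X|$, every endpoint is therefore an affine function of at most $m$ nested square roots. The coefficients are rational functions of the input coordinates. The following standard fact lets us compare such numbers.

**Lemma 9.** *Let $y_j=\sqrt{g_j(\lambda,y_1,\dots,y_{j-1})}$ for $j=1,\dots,d$, where the $g_j$ and $g(\lambda,y_1,\dots,y_d)$ are polynomials of degree at most 2. With $2^{O(d)}$ arithmetic operations one can compute $3^d$ polynomials in $\lambda$, of degree at most $2^{d+1}$, whose signs determine the sign of $g$ whenever all $y_j$ are real.*

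*Proof.* Use the relations $y_j^2=g_j$ to keep every polynomial linear in each $y_j$. This does not raise the total degree, and it leaves $2^{O(d)}$ coefficients.

Write $g=a+by_d$. The sign of $g$ is determined by the signs of $a$, $b$ and $a^2-b^2g_d$. These three polynomials do not involve $y_d$, and their degree is at most twice that of $g$. Recurse on them. ∎

**Finding the optimum.** We have $\lambda^*=0$ exactly when all regions share a point, which is checked directly. Otherwise we use Megiddo's parametric search [12], as is also done in [5].

We maintain values $\lambda_-<\lambda^*\le\lambda_+$, starting from 0 and the diameter of a bounding box. We simulate the test for all $\lambda\in(\lambda_-,\lambda_+)$ at once, shrinking this interval whenever a comparison would have different outcomes within it.

The simulation uses sorting in place of the linear-time list operations. To obtain $W(s,X)$, it intersects $\ell_s$ with $I\oplus D$ for each interval or fixed point $I$ of $Q(X)$, sorts the endpoints, and sweeps. To obtain $R(s,X)$, it sorts the endpoints of all operands in Lemma 4 and sweeps. In a tie, left endpoints come first, and remaining ties are broken by index.

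So the simulation consists of $2^{O(k)}$ stages. Each stage is a batch of independent comparisons or a sort, on at most $B=2^{O(k)}n$ items. Each comparison has the form of Lemma 9 with $d\le2m$. Its outcome can therefore change only at $\Delta=2^{O(k)}$ computable *critical values*, namely the real roots of the nonzero polynomials given by that lemma.

For a batch, we repeatedly test the median of the critical values inside $(\lambda_-,\lambda_+)$ and shrink the interval accordingly. After $O(\log(B\Delta))$ tests no critical value remains inside, and all outcomes are known.

For a sort, we use Cole's result [8]. It sorts $B$ items in $O(\log B)$ rounds with $O(B)$ work per round. Each round presents $O(B)$ weighted comparisons and requires the outcomes of comparisons carrying at least half of the total weight.

Give each critical value the weight of its comparison. Testing the weighted median halves the weight of the critical values inside the interval. After $\lceil\log_2\Delta\rceil+1$ such tests, the comparisons that still have a critical value inside carry at most half of the total weight. The others can be evaluated at any point of the interval, as Cole's method requires.

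Altogether we perform $2^{O(k)}\log n$ tests and $2^{O(k)}n\log n$ other work. At the end, the simulated test gives the same answer for all $\lambda\in(\lambda_-,\lambda_+)$. This answer is no, because $\lambda_-<\lambda^*$. Hence $\lambda^*=\lambda_+$, and one more test produces an optimal placement.

**Theorem 4.** *For $n$ fixed points and $k$ line segments in the plane, BCU can be solved exactly in $2^{O(k)}n\log n$ time.*

If the input and $\lambda$ are rational, the sorting version of the test also runs on a Turing machine. Lemma 9 reduces each comparison to $2^{O(k)}$ sign tests on rational numbers, whose length is $2^{O(k)}$ times a polynomial in the input length. So the decision problem takes time $2^{O(k)}$ times a polynomial in the input length, in the model to which Theorem 3 applies.

## 4 Conclusions

For point pairs, the approximation threshold of BCU is 3. For $k$ segments, the dependence on $k$ is at most single-exponential, and it cannot be subexponential unless 3-SAT is.

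Several questions remain. The pairs in Theorem 1 have varying lengths and directions, and the segments in Theorem 2 have varying lengths. We do not know the thresholds for the vertical unit pairs and vertical unit segments used in [6]. The base of the exponential in Theorem 4 is large, and we have not tried to reduce it. Finally, Lemma 8 uses the fact that segments are one-dimensional, so single-exponential algorithms for squares or disks would need a further idea.
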